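\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\shE}{\mathcal{E}}
\newcommand{\shG}{\mathcal{G}}
\newcommand{\mi}{\mathfrak{m}}
\newcommand{\ai}{\mathfrak{a}}
\newcommand{\Art}{\operatorname{Art}}
\newcommand{\Set}{\operatorname{Set}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\lf}{[\![}
\newcommand{\rf}{]\!]}

\begin{document}

\title[A short proof of the $T^1$-lifting theorem]
{A short proof of the $T^1$-lifting theorem in positive characteristic}
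\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{14D15, 14F30, 14J32}

\begin{abstract}
By differentiating one equation of the hull and evaluating it on one
truncated divided power line, we prove Schr\"oer's $T^1$-lifting theorem.
Beyond the existence of a hull, the proof needs only Taylor's formula to
first order. It also shows that the obstruction theory and the bound on
ramification can be dropped from the hypotheses.
\end{abstract}

\maketitle

\section*{Introduction}

Complex Calabi--Yau manifolds have unobstructed deformations, by the work
of Bogomolov \cite{Bogomolov}, Tian \cite{Tian} and Todorov \cite{Todorov}.
Ran \cite{Ran} and Kawamata \cite{Kawamata, Kawamata erratum} traced this
back to a smoothness criterion in characteristic zero, the
\emph{$T^1$-lifting theorem}, which was later strengthened by Fantechi and
Manetti \cite{FM}.

Schr\"oer found a version for residue characteristic $p>0$
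(\cite{Schroeer}, Theorem 3.4). It concerns a semihomogeneous cofibered
groupoid over a complete discrete valuation ring $W$ of mixed
characteristic and ramification index $e<p$. Such a groupoid is smooth if
it has a finite dimensional tangent space, an obstruction theory, a formal
object over $W$, and the $T^1$-lifting property over certain truncated
divided power algebras $W_{m,d}$. His proof has two stages. The first
characterizes power series rings by lifting properties of maps; it treats
linear equations separately and detects the others on monomial curves.
The second produces the liftings from $W_{m,d}$ to $W_{m,d+1}$, by
comparing obstruction classes under $T\mapsto T+\epsilon$ along two towers
of small extensions.

The closest later work is that of Ekedahl and Shepherd-Barron \cite{ESB}.
They introduced \emph{tangent lifting}, observed that it passes from a
functor to its hull, and derived a smoothness criterion
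(\cite{ESB}, Theorem B). Their method rests on nonnoetherian completions
of divided power envelopes, and on a theory of foliations modelled on an
argument of Zariski, Lipman and Nagata. It allows more general ground
rings and formal objects than we consider here. On the other hand, it
assumes tangent lifting over all Artin algebras with divided powers,
whereas Schr\"oer's hypothesis only involves the $W_{m,d}$.
For Calabi--Yau varieties, Brantner and Taelman \cite{BT} have since
removed the need for a formal lifting by means of derived geometry; see
also Zou \cite{Zou}. Their smoothness criterion
(\cite{BT}, Proposition 7.8) assumes that objects lift along suitable
divided power extensions, and so corresponds to the first stage above.

The purpose of this paper is to replace both stages by one computation.
If the hull is not a power series ring, take an equation $f$ of least
order $d$. Every line through the origin, truncated at order $d$, then
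lies on the hull and gives a point with values in $W_{m,d}$. The
derivatives of $f$ begin in order $d-1$, so for a suitable line and a
suitable $m$ one of them survives at this point. The corresponding tangent
vector does not lift, contrary to the $T^1$-lifting property.
We never extend a map from $W_{m,d}$ to $W_{m,d+1}$, form an obstruction
class, or integrate a vector field, and linear equations are just the case
$d=1$. The outcome is Schr\"oer's theorem in full, without the obstruction
theory and without the condition $e<p$.

Several ingredients are borrowed. The rings $W_{m,d}$, and the idea of
choosing $d$ by minimality and $m$ so large that a factorial survives, are
from \cite{Schroeer}. Tangent lifting and its passage to the hull are from
\cite{ESB}. Differentiating an equation of least order is the classical
way to see that free differentials imply smoothness in characteristic
zero, and the Ran--Kawamata theorem is approached through the
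differentials of the hull in \cite{TV}. What we add is that this
differentiation can be carried out over a single ring $W_{m,d}$, where
$T^1$-lifting immediately gives tangent lifting.

There are three sections. Section 1 contains the computation, and
Section 2 deduces the $T^1$-lifting theorem. In Section 3, which is not
needed for that proof, we recover the application to Calabi--Yau
manifolds.

\section{Power series and divided powers}

Let $W$ be a complete discrete valuation ring of characteristic zero, with
uniformizer $u$ and residue field $k$, and put $W_m=W/(u^m)$.
A \emph{formal $W$-algebra} is a complete noetherian local $W$-algebra
with residue field $k$. The Artin ones form a category $(\Art/W)$.
All maps are local $W$-algebra homomorphisms. We write
$h_R(A)=\Hom_W(R,A)$, and $A[\epsilon]=A\oplus A\epsilon$ with
$\epsilon^2=0$.

The elements $\gamma_n=T^n/n!$, $n\geq 0$, form a basis of a
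$W$-subalgebra of $W[u^{-1}][T]$. For $m,d\geq 1$, let $W_{m,d}$ be its
quotient by $u^m$ and all $\gamma_n$ with $n\geq d$. Thus
$$
W_{m,d}=W_m\gamma_0\oplus\ldots\oplus W_m\gamma_{d-1},\qquad
T^{d-1}=(d-1)!\,\gamma_{d-1},\qquad T^d=0.
$$
This is an object of $(\Art/W)$, and $W_{m,1}=W_m$. Its maximal ideal
$(u,\gamma_1,\ldots,\gamma_{d-1})$ annihilates the nonzero element
$u^{m-1}\gamma_{d-1}$.

\begin{definition}[compare \cite{ESB}]
A functor $G\colon(\Art/W)\ra(\Set)$ \emph{lifts tangent vectors over $A$}
if the map
$$
G(A[\epsilon])\lra G(A)\times G(k[\epsilon])
$$
induced by the projections $A[\epsilon]\ra A$ and
$A[\epsilon]\ra k[\epsilon]$ is surjective.
\end{definition}

\begin{proposition}
\label{algebra}
Let $R$ be a formal $W$-algebra admitting a map $R\ra W$. If $h_R$ lifts
tangent vectors over all $W_{m,d}$, then $R$ is a power series ring
over $W$.
\end{proposition}

\begin{proof}
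The ideal $\mi_R$ is generated by $u$ and the kernel of $R\ra W$. So this
kernel contains elements inducing a basis of $\mi_R/(\mi_R^2+uR)$. They
give a presentation
$$
R=W\lf x_1,\ldots,x_r\rf/I,\qquad I\subset(x_1,\ldots,x_r),
$$
and the dual basis gives maps $\tau_j\colon R\ra k[\epsilon]$ with
$\tau_j(x_i)=\delta_{ij}\epsilon$.

Suppose $I\neq 0$. Let $d\geq 1$ be the least degree of a monomial in the
$x_i$ that has nonzero coefficient in some $f\in I$. Fix such an $f$, and
let $F\neq 0$ be its homogeneous part of degree $d$. As $W$ has
characteristic zero, some partial derivative $\partial_iF$ is a nonzero
polynomial. As $W$ is an infinite domain, there is an $a\in W^r$ for which
the elements
$$
c_i=(d-1)!\,(\partial_iF)(a)\in W,\qquad 1\leq i\leq r,
$$
are not all zero. Let $c_j$ be one of least valuation, call this valuation
$m-1$, and put $A=W_{m,d}$. In this ring we have
\begin{equation}
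\label{socle}
c_j\gamma_{d-1}\neq 0,\qquad\text{and}\qquad
\mi_A\cdot c_i\gamma_{d-1}=0\quad\text{for all $i$}.
\end{equation}

Since $T^d=0$ in $A$, the substitution $x_i\mapsto a_iT$ annihilates $I$,
and defines a map $\varphi\colon R\ra A$. For the same reason,
$$
(\partial_if)(aT)=(\partial_iF)(a)\,T^{d-1}=c_i\gamma_{d-1}.
$$
By hypothesis, the pair $(\varphi,\tau_j)$ comes from a map
$R\ra A[\epsilon]$. This map has the form $x_i\mapsto a_iT+b_i\epsilon$,
with $b_i\in A$ and $b_i\equiv\delta_{ij}$ modulo $\mi_A$. Taylor's
formula and (\ref{socle}) now give
$$
0=f(aT+b\epsilon)
=f(aT)+\epsilon\sum_{i=1}^r b_ic_i\gamma_{d-1}
=\epsilon\, c_j\gamma_{d-1}\neq 0.
$$
This is absurd, so $I=0$.
\end{proof}

\section{The lifting theorem for cofibered groupoids}

Let $\shG\ra(\Art/W)$ be a cofibered groupoid whose fiber over $k$ is
equivalent to a point. Write $G(A)$ for the set of isomorphism classes of
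objects over $A$, and $X\otimes A'$ for the direct image of an object $X$
along $A\ra A'$. The groupoid is \emph{smooth} if $G(B)\ra G(A)$ is
surjective for every surjection $B\ra A$. A \emph{formal object over $W$}
is a compatible system of objects over the rings $W_m$.

We assume that $\shG$ is semihomogeneous in the sense of Rim
(\cite{Rim}, Definition 1.2). All we use of this is that the functor $G$
satisfies Schlessinger's conditions: the map
$G(B\times_AC)\ra G(B)\times_{G(A)}G(C)$ is surjective if $C\ra A$ is
surjective, and bijective if $C\ra A$ is $k[\epsilon]\ra k$. The
\emph{tangent space} $G(k[\epsilon])$ is then a $k$-vector space. If its
dimension is finite, $G$ has a \emph{hull} by
\cite{Schlessinger}, Theorem 2.11. This is a formal $W$-algebra $R$ with a
natural transformation $\xi\colon h_R\ra G$ such that:
\begin{enumerate}
\item[(a)] for each surjection $B\ra A$, the map
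$h_R(B)\ra h_R(A)\times_{G(A)}G(B)$ is surjective;
\item[(b)] the map $h_R(k[\epsilon])\ra G(k[\epsilon])$ is bijective.
\end{enumerate}
The existence of a hull is the only result quoted in the proof below.

For an object $X$ over $A$, let $T^1(X/A)$ be the set of isomorphism
classes of pairs consisting of an object $Y$ over $A[\epsilon]$ and a
morphism $Y\ra X$ over $A[\epsilon]\ra A$. A morphism $X\ra X'$ over
$A\ra A'$ induces a map $T^1(X/A)\ra T^1(X'/A')$, which replaces $Y$ by
$Y\otimes A'[\epsilon]$.

\begin{definition}[\cite{Schroeer}, Definition 3.2]
The groupoid $\shG$ has the \emph{$T^1$-lifting property} if
$T^1(X/A)\ra T^1(X'/A')$ is surjective whenever $X\ra X'$ lies over one of
the projections $W_{m+1}\ra W_m$ or $W_{m,d+1}\ra W_{m,d}$, with
$m,d\geq 1$.
\end{definition}

\begin{theorem}
\label{main}
Let $\shG$ be a semihomogeneous cofibered groupoid as above, which has a
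finite dimensional tangent space and a formal object over $W$. Then each
of the following conditions implies the next:
\begin{enumerate}
\item[(i)] $\shG$ has the $T^1$-lifting property.
\item[(ii)] $G$ lifts tangent vectors over all $W_{m,d}$.
\item[(iii)] The hull $R$ is a power series ring over $W$, and $\shG$ is
smooth.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii). Let $X$ be an object over $A=W_{m,d}$, and push it
forward along
$$
W_{m,d}\ra W_{m,d-1}\ra\ldots\ra W_{m,1}=W_m\ra W_{m-1}\ra\ldots\ra W_1=k
$$
to an object $X_0$. The map $T^1(X/A)\ra T^1(X_0/k)$ is a composite of
surjections. Every object $V$ over $k[\epsilon]$ underlies an element of
$T^1(X_0/k)$, because all objects over $k$ are isomorphic. A preimage of
this element gives an object $Y$ over $A[\epsilon]$ with
$Y\otimes A\simeq X$ and $Y\otimes k[\epsilon]\simeq V$.

(ii) $\Rightarrow$ (iii). We check the two hypotheses of
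Proposition \ref{algebra}. Starting from $R\ra k$ and applying (a) to the
surjections $W_{m+1}\ra W_m$, we obtain compatible maps $R\ra W_m$ that
induce the classes of the formal object. Their limit is a map $R\ra W$.

Next, let $A=W_{m,d}$, and take $\varphi\in h_R(A)$ and
$\tau\in h_R(k[\epsilon])$. By (ii), some $y\in G(A[\epsilon])$ maps to
$(\xi(\varphi),\xi(\tau))$. By (a), there is a lifting
$\psi\in h_R(A[\epsilon])$ of $\varphi$ with $\xi(\psi)=y$. The image of
$\psi$ in $h_R(k[\epsilon])$ induces $\xi(\tau)$, so it equals $\tau$ by
(b). Hence $h_R$ lifts tangent vectors over $A$.

So $R$ is a power series ring, and $h_R(B)\ra h_R(A)$ is surjective for
every surjection $B\ra A$. The map $h_R(A)\ra G(A)$ is surjective as well,
by (a) applied to $A\ra k$. Therefore $G(B)\ra G(A)$ is surjective.
\end{proof}

The implication (i) $\Rightarrow$ (iii) contains \cite{Schroeer},
Theorem 3.4.

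\begin{example}
Suppose $k$ has characteristic $p>0$ and $u=p$. The algebra
$R=W\lf x\rf/(x^p)$ is discussed in \cite{Schroeer}, Example 3.5.
The proof of Proposition \ref{algebra}, run with $f=x^p$ and $a=1$, gives
$d=p$, $c_1=p!$ and $m=2$. Indeed, $x\mapsto T$ defines a map
$R\ra W_{2,p}$, but
$$
(T+b\epsilon)^p=p!\,b\,\gamma_{p-1}\epsilon\neq 0
$$
for every unit $b\in W_{2,p}$. So no nonzero tangent vector lifts over
this point.
\end{example}

\begin{remark}
The formal object cannot be omitted. For $R=k$, all sets $T^1(X/A)$
attached to $h_R$ have one element, yet $h_R$ is not smooth.
\end{remark}

\section{Application to Calabi--Yau manifolds}

Now let $k$ be perfect of characteristic $p>0$, and $W=W(k)$. The maximal
ideal of $W_{m,d}$ then carries divided powers compatible with those of
$pW$. Let $X_0$ be a smooth proper algebraic $k$-space of pure dimension
$n\geq 1$, and put $h^{ij}=\dim H^j(X_0,\Omega^i_{X_0/k})$. Its
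deformations form a semihomogeneous cofibered groupoid with finite
dimensional tangent space. We use three standard facts.
\begin{enumerate}
\item[(1)] For each deformation $X$ over $A$ we have
$T^1(X/A)=H^1(X,\Theta_{X/A})$, compatibly with base change, where
$\Theta$ is the tangent sheaf (\cite{SGA1}, Expos\'e III, Theorem 6.3).
\item[(2)] If $A=W_{m,d}$, then $H^q_\dR(X/A)\simeq H^q_\cris(X_0/A)$ for
all $q$ (\cite{BO}, Corollary 7.4).
\item[(3)] If $n\leq p$ and $X_0$ lifts to $W_2$, then
$\dim H^q_\dR(X_0/k)=\sum_{i+j=q}h^{ij}$ for all $q$
(\cite{DI}, Corollary 2.4).
\end{enumerate}
The references are written for schemes. As in \cite{Schroeer}, we also use
these facts for algebraic spaces, where cohomology is taken in the \'etale
topology. The remaining ingredient is a form of Deligne's length count
\cite{Deligne}.

\begin{lemma}
\label{length}
Let $X$ be a deformation of $X_0$ over a ring $A$ of length $l$. Let
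$\shE$ be a vector bundle on $X$ with restriction $\shE_0$ to $X_0$, and
put $h=\dim H^j(X_0,\shE_0)$. Then $\length H^j(X,\shE)\leq lh$. If
equality holds, then $H^j(X,\shE)\ra H^j(X_0,\shE_0)$ is surjective.
\end{lemma}

\begin{proof}
By flatness, a composition series of an ideal $\ai\subset A$ induces a
filtration of $\ai\shE$ with all quotients isomorphic to $\shE_0$. Hence
$\length H^j(X,\ai\shE)\leq\length(\ai)\,h$. The case $\ai=A$ is the first
assertion. The case $\ai=\mi_A$ shows that the kernel of
$H^j(X,\shE)\ra H^j(X_0,\shE_0)$ has length at most $(l-1)h$, which gives
the second.
\end{proof}

\begin{theorem}[\cite{Schroeer}, Theorem 4.1]
Suppose that $X_0$ has trivial canonical bundle, dimension $n\leq p$, and
a formal deformation over $W$. If $H^q_\cris(X_0/W_{m,d})$ is a free
$W_{m,d}$-module for all $q\geq 0$ and $m,d\geq 1$, then the deformations
of $X_0$ are unobstructed.
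\end{theorem}

\begin{proof}
Let $X$ be a deformation over $A=W_{m,d}$, and $l=\length(A)$. By (2), the
bounded complex $R\Gamma(X,\Omega^\bullet_{X/A})$ has free cohomology, so
it is quasi-isomorphic to the sum of its shifted cohomology modules. Its
derived tensor product with $k$ is $R\Gamma(X_0,\Omega^\bullet_{X_0/k})$.
Thus $H^n_\dR(X/A)$ is free of rank $\dim H^n_\dR(X_0/k)$. Using in turn
(3), the Hodge--de Rham spectral sequence of $X/A$, and
Lemma \ref{length}, we get
$$
l\sum_{i+j=n}h^{ij}=\length H^n_\dR(X/A)
\leq\sum_{i+j=n}\length H^j(X,\Omega^i_{X/A})
\leq l\sum_{i+j=n}h^{ij}.
$$
So equality holds in Lemma \ref{length} for each summand, and the maps
$$
H^j(X,\Omega^i_{X/A})\lra H^j(X_0,\Omega^i_{X_0/k}),\qquad i+j=n,
$$
are surjective. Taking $j=0$, we lift a nowhere vanishing $n$-form from
$X_0$ to $X$. The lift also vanishes nowhere, and contraction with it
gives $\Theta_{X/A}\simeq\Omega^{n-1}_{X/A}$. Taking $j=1$, we conclude
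that $H^1(X,\Theta_{X/A})\ra H^1(X_0,\Theta_{X_0/k})$ is surjective.
In view of (1), condition (ii) of Theorem \ref{main} holds, and the
assertion follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BO}
P.~Berthelot, A.~Ogus:
Notes on crystalline cohomology.
Princeton University Press, Princeton, 1978.

\bibitem{Bogomolov}
F.~Bogomolov:
Hamiltonian K\"ahlerian manifolds.
Dokl.\ Akad.\ Nauk SSSR 243, 1101--1104 (1978).

\bibitem{BT}
L.~Brantner, L.~Taelman:
Deformations and lifts of Calabi--Yau varieties in characteristic $p$.
arXiv:2407.09256.

\bibitem{Deligne}
P.~Deligne:
Th\'eor\`eme de Lefschetz et crit\`eres de d\'eg\'en\'erescence de suites
spectrales.
Publ.\ Math.\ Inst.\ Hautes \'Etud.\ Sci.\ 35, 107--126 (1968).

\bibitem{DI}
P.~Deligne, L.~Illusie:
Rel\`evements modulo $p^2$ et d\'ecomposition du complexe de de Rham.
Invent.\ Math.\ 89, 247--270 (1987).

\bibitem{ESB}
T.~Ekedahl, N.~Shepherd-Barron:
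Tangent lifting of deformations in mixed characteristic.
J.\ Algebra 291, 108--128 (2005). Numbering as in arXiv:math/0306432.

\bibitem{FM}
B.~Fantechi, M.~Manetti:
On the $T^1$-lifting theorem.
J.\ Algebraic Geom.\ 8, 31--39 (1999).

\bibitem{SGA1}
A.~Grothendieck et al.:
Rev\^etements \'etales et groupe fondamental.
Lect.\ Notes Math.\ 224. Springer, Berlin, 1971.

\bibitem{Kawamata}
Y.~Kawamata:
Unobstructed deformations.
J.\ Algebraic Geom.\ 1, 183--190 (1992).

\bibitem{Kawamata erratum}
Y.~Kawamata:
Erratum on ``Unobstructed deformations.''
J.\ Algebraic Geom.\ 6, 803--804 (1997).

\bibitem{Ran}
Z.~Ran:
Deformations of manifolds with torsion or negative canonical bundle.
J.\ Algebraic Geom.\ 1, 279--291 (1992).

\bibitem{Rim}
D.~Rim:
Formal deformation theory.
In SGA 7, pp.\ 32--132, Lect.\ Notes Math.\ 288. Springer, Berlin, 1972.

\bibitem{Schlessinger}
M.~Schlessinger:
Functors of Artin rings.
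Trans.\ Amer.\ Math.\ Soc.\ 130, 208--222 (1968).

\bibitem{Schroeer}
S.~Schr\"oer:
The $T^1$-lifting theorem in positive characteristic.
J.\ Algebraic Geom.\ 12, 699--714 (2003).
Numbering as in arXiv:math/0102203.

\bibitem{TV}
M.~Talpo, A.~Vistoli:
Deformation theory from the point of view of fibered categories.
arXiv:1006.0497.

\bibitem{Tian}
G.~Tian:
Smoothness of the universal deformation space of compact Calabi--Yau
manifolds and its Petersson--Weil metric.
In: S.~Yau (ed.), Mathematical aspects of string theory, pp.\ 629--646.
World Sci.\ Publishing, Singapore, 1987.

\bibitem{Todorov}
A.~Todorov:
The Weil--Petersson geometry of the moduli space of $SU(n\geq 3)$
(Calabi--Yau) manifolds I.
Comm.\ Math.\ Phys.\ 126, 325--346 (1989).

\bibitem{Zou}
H.~Zou:
Bogomolov--Tian--Todorov theorems via crystalline periods of differential
forms.
arXiv:2612.50199.

\end{thebibliography}
\end{document}
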